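# A short proof of exact recovery in blind deconvolutional phase retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmed, Aghasi and Hand showed that a convex program recovers two signals, lying in Gaussian subspaces of dimensions $k$ and $n$, from $m\gtrsim(k+n)\log^2m$ phaseless Fourier measurements of their convolution. We give a short elementary proof. It uses the AM–GM inequality and two union bounds, one over the cells of a hyperplane arrangement and one over a net of the sphere. It also removes the factor $\log^2m$.

## 1. The problem and the result

Fix nonzero real or complex vectors $h$ and $x$ of lengths $k$ and $n$. Let $B$ and $C$ be known $m\times k$ and $m\times n$ matrices with independent $N(0,1/m)$ entries, where $m\ge3$. Let $F$ be the unitary DFT matrix. We observe $y=|F(Bh\circledast Cx)|$. If $b_\ell^*$ and $c_\ell^*$ are the rows of $\sqrt mFB$ and $\sqrt mFC$, then
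$$m\,y_\ell^2=|b_\ell^*h|^2\,|c_\ell^*x|^2 .$$

Ahmed, Aghasi and Hand [1] proposed the convex program
$$
\min_{H\succeq0,\ M\succeq0}\ \operatorname{Tr}H+\operatorname{Tr}M
\quad\text{subject to}\quad
(b_\ell^*Hb_\ell)(c_\ell^*Mc_\ell)\ge m\,y_\ell^2\quad(1\le\ell\le m).
\tag{P}
$$
*Exact recovery* means that its unique minimizer is
$$(\tilde H,\tilde M)=(\alpha\,hh^*,\ \alpha^{-1}xx^*),\qquad \alpha=\|x\|/\|h\|.$$

### Previous results

Theorem 1 of [1] asserts exact recovery with probability at least $1-e^{-mt^2/2}$ when $m\ge c_t(k+n)\log^2m$. The journal version [2] adds stability under noise and has the same logarithmic factor. I know of no other proof or better bound for (P).

The proof in [1] passes to an auxiliary linearly constrained program and describes the descent directions of the nuclear norm modulo scaling. It then applies the small-ball method, using symmetrization, contraction and bounded differences. This requires a Rademacher complexity estimate, obtained from tangent-space projections, an operator-norm bound and an Orlicz maximal inequality. It also requires a Paley–Zygmund estimate for quartic Gaussian polynomials. The proof in [2] likewise rests on the Rademacher complexity of the descent directions.

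### The result

A standard Gaussian vector over $\mathbb R$ has independent $N(0,1)$ entries. Over $\mathbb C$, the real and imaginary parts of its entries are independent $N(0,1/2)$.

**Theorem.** *There is an absolute constant $\kappa>0$ with the following property. Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, and fix nonzero $h\in\mathbb K^k$ and $x\in\mathbb K^n$. Suppose that, for some $N\ge m/4$, the vectors $b_1,c_1,\dots,b_N,c_N$ are independent standard Gaussians over $\mathbb K$. The remaining vectors may be arbitrary. Then*
$$\mathbb P(\text{exact recovery fails})\le e^{6(k+n)-\kappa m}.$$
*In particular, if $m\ge12(k+n)/\kappa$, exact recovery holds with probability at least $1-e^{-\kappa m/2}$.*

**The Fourier model satisfies this hypothesis**, with $\mathbb K=\mathbb C$. For $1\le\ell<m/2$, the vectors $(\cos(2\pi\ell j/m))_j$ and $(\sin(2\pi\ell j/m))_j$ are mutually orthogonal and have squared norm $m/2$. So the corresponding $b_\ell,c_\ell$ are independent standard complex Gaussians, and we take $N=\lfloor(m-1)/2\rfloor\ge m/4$.

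If $B,C$ are complex Gaussian, or if all the $b_\ell,c_\ell$ are taken to be independent as in the analyses of [1, 2], we take $N=m$. For real signals one may restrict (P) to real matrices, since this shrinks the feasible set and keeps $(\tilde H,\tilde M)$.

**The parameter $t$.** The Theorem gives the statement of [1], without the factor $\log^2m$, for all $0\le t\le\sqrt\kappa$. An absolute upper bound on $t$ is necessary, although [1] omits it: the printed statement is false for $t>\sqrt{2\log2}$. Section 3 gives the counterexample and the correct statement for arbitrary $t$. I have not optimized $\kappa$.

The order $k+n$ is optimal. If $m<\max(k,n)$, then $B$ or $C$ has a kernel.

### What is new

Replacing a hyperbolic constraint by its tangent is due to [1, 3]. The ratio vectors $z_\ell$ below appear in the analysis of BranchHull [3], an unlifted program for signals with known signs. Following [4], that analysis shows by counting cells that every half-space through the origin contains some $z_\ell$.

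For (P) this is not enough, because lifting adds a term $z_\ell^*Qz_\ell$ with an unknown matrix $Q\succeq0$. The new step is to keep only the measurements for which both $|b_\ell^*h|$ and $|c_\ell^*x|$ are large, and to sum the constraints over those lying in one half-space. The linear terms then have a sign, and the quadratic terms are too small to compensate for $\operatorname{Tr}Q$ in the objective. This replaces the whole descent-cone and small-ball analysis.

## 2. Proof of the Theorem

We use three textbook facts.

* **Cells** (Schläfli; see [5]). Any $s$ hyperplanes through the origin cut $\mathbb R^D$ into at most $\sum_{j\le D}\binom sj$ open cells.
* **Coins** (Hoeffding [6]). The probability of more than $3s/4$ heads in $s$ fair tosses is at most $e^{-s/8}$.
* **Nets** ([7, Lemmas 5.2 and 5.3]). There is a set $V$ of at most $9^D$ unit vectors in $\mathbb R^D$ such that $\|Z\|\le\frac43\max_{v\in V}\|Zv\|$ for every linear map $Z$ on $\mathbb R^D$.

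### Setup

Replacing $(h,x)$ by $(\sqrt\alpha\,h,\ x/\sqrt\alpha)$ leaves (P) unchanged and makes the two norms equal. By homogeneity and the rotation invariance of Gaussian vectors, we may then assume $h=e_1$ and $x=e_1$. The target $(e_1e_1^*,e_1e_1^*)$ is feasible and has objective value $2$.

For $\ell\le N$, split off the first coordinates, $b_\ell=(\beta_\ell,b_\ell')$ and $c_\ell=(\gamma_\ell,c_\ell')$. Put
$$
S=\{\ell\le N:\ |\beta_\ell|\ge4,\ |\gamma_\ell|\ge4\},\qquad s=|S|,\qquad
z_\ell=\Big(\frac{b'_\ell}{\beta_\ell},\frac{c'_\ell}{\gamma_\ell}\Big)\in\mathbb K^{k+n-2}\quad(\ell\in S).
$$
Let $E$ be the event that $s>0$ and both of the following hold:

**(a)** for every $p\in\mathbb K^{k+n-2}$, at least $s/4$ indices $\ell\in S$ satisfy $\operatorname{Re}p^*z_\ell\le0$;

**(b)** $\sum_{\ell\in S}z_\ell z_\ell^*\preceq\frac{2s}{9}I$.

### Step 1. The event $E$ implies exact recovery

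Let $(H,M)$ be feasible with $\operatorname{Tr}H+\operatorname{Tr}M\le2$. Write
$$
H=\begin{pmatrix}a_1&p_1^*\\p_1&Q_1\end{pmatrix},\qquad
M=\begin{pmatrix}a_2&p_2^*\\p_2&Q_2\end{pmatrix},
$$
and set $a=a_1+a_2$, $p=(p_1,p_2)$ and $Q=\operatorname{diag}(Q_1,Q_2)\succeq0$.

For $\ell\in S$, the $\ell$-th constraint says that the two nonnegative fractions below have product at least $1$. By AM–GM,
$$
a+\operatorname{Tr}Q\ \le\ 2\ \le\ \frac{b_\ell^*Hb_\ell}{|\beta_\ell|^2}+\frac{c_\ell^*Mc_\ell}{|\gamma_\ell|^2}
\ =\ a+2\operatorname{Re}p^*z_\ell+z_\ell^*Qz_\ell .
\tag{1}
$$
So $\operatorname{Tr}Q\le z_\ell^*Qz_\ell$ whenever $\operatorname{Re}p^*z_\ell\le0$. For the other indices, $z_\ell^*Qz_\ell\ge0$. Using (a) and then (b),
$$
\frac s4\operatorname{Tr}Q\ \le\ \sum_{\ell\in S}z_\ell^*Qz_\ell\ \le\ \frac{2s}9\operatorname{Tr}Q .
$$
Since $2/9<1/4$, we get $Q=0$. A positive semidefinite matrix vanishes on every row whose diagonal entry is zero, so $p=0$ as well.

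Any constraint with $\ell\in S$ now reads $a_1a_2\ge1$. Since $a_1,a_2\ge0$ and $a_1+a_2\le2$, this forces $a_1=a_2=1$. Thus $(H,M)$ is the target.

### Step 2. The event $E$ is likely

Condition on all the $\beta_\ell$ and $\gamma_\ell$. Then $S$ is fixed, and the $z_\ell$ are independent centered Gaussian vectors. Their coordinates are independent and have variance at most $1/16$.

Identify $\mathbb K^{k+n-2}$ with $\mathbb R^D$, where $D\le2(k+n-2)$. Suppose for now that $s>0$. If $D=0$, then (a) and (b) are trivial. So assume $D>0$, in which case every $z_\ell$ is nonzero almost surely.

*Property (a).* Multiplying the $z_\ell$ by independent fair signs $\varepsilon_\ell$ does not change their joint law. So fix the $z_\ell$ and test (a) for the vectors $\varepsilon_\ell z_\ell$. The hyperplanes $\{p:\operatorname{Re}p^*z_\ell=0\}$ do not depend on the signs, and the number of their open cells is at most
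$$\sum_{j\le D}\binom sj\le16^D\Big(1+\frac1{16}\Big)^s\le16^De^{s/16}.$$

If (a) fails, some $p$ makes more than $3s/4$ of the numbers $\varepsilon_\ell\operatorname{Re}p^*z_\ell$ strictly positive. After a small perturbation, $p$ lies in an open cell. On each fixed cell, the signs of these numbers are $s$ fair coin tosses. Hence (a) fails with probability at most
$$16^De^{s/16}e^{-s/8}=16^De^{-s/16}.$$

*Property (b).* Let $Z$ be the matrix with rows $z_\ell^*$, $\ell\in S$. A standard Gaussian scalar $g$ has $\mathbb Ee^{|g|^2/4}\le\sqrt2$; the value is $\sqrt2$ over $\mathbb R$ and $4/3$ over $\mathbb C$. For a unit vector $v$, the entries of $Zv$ are independent, and each is distributed as $\sigma g$ for some $0\le\sigma\le1/4$. Markov's inequality gives
$$
\mathbb P\big(\|Zv\|^2>s/8\big)\le e^{-s/2}\,\mathbb Ee^{4\|Zv\|^2}\le(2/e)^{s/2}\le e^{-s/16}.
$$
Take a union bound over the net $V$. Except with probability $9^De^{-s/16}$, we get $\|Z\|^2\le\frac{16}9\cdot\frac s8=\frac{2s}9$, which is (b).

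*Removing the conditioning.* The conditional probability that $E$ fails is therefore at most
$$2\cdot16^De^{-s/16}\le e^{6(k+n)}e^{-s/16}.$$
This bound is also true, trivially, when $s=0$. Now $s$ is binomial with parameters $N$ and $q=\mathbb P(|g|\ge4)^2>0$. Since $1-e^{-1/16}\ge1/17$,
$$
\mathbb Ee^{-s/16}=\big(1-q(1-e^{-1/16})\big)^N\le e^{-qN/17}\le e^{-qm/68}.
$$
Thus $\mathbb P(E^c)\le e^{6(k+n)-\kappa m}$, where $\kappa$ is the smaller of the real and complex values of $q/68$. Together with Step 1, this proves the Theorem. $\blacksquare$

## 3. Two complements

Neither is needed for the proof above.

### The parameter $t$ in [1] must be bounded

Take $k=2$, $n=1$, $h=e_1$ and $x=1$. Suppose that $|b_{\ell,2}|\ge|b_{\ell,1}|$ for every $\ell$. Then $(e_2e_2^*,1)$ is feasible with objective value $2$, so exact recovery fails.

Each of these $m$ inequalities has probability $1/2$. They are independent, except that conjugate rows in the real Fourier model give the same inequality. So the failure probability is at least $2^{-m}$ for every $m$. A bound $e^{-mt^2/2}$ is therefore impossible for $t>\sqrt{2\log2}$, whatever $c_t$ is. In particular, the exponential rate in the Theorem is optimal up to the constant.

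The discrepancy arises in the proof of Lemma 2 of [1]. There the bounded differences inequality is applied with increments $\tau/m$ and deviation $t\tau/\sqrt m$. This gives $e^{-2t^2}$ rather than $e^{-2mt^2}$. Our Theorem also contains the statement corrected in this way: for **every** $t\ge0$, exact recovery holds with probability at least $1-e^{-2t^2}$ once $m\ge\big(6(k+n)+2t^2\big)/\kappa$.

### Stability under noise

The same event $E$ handles the noise model of [2].

**Proposition.** *Replace each $y_\ell$ in (P) by $(1+\xi_\ell)y_\ell$, and let $\eta=\|\xi\|_\infty$. On $E$, for every $\xi\in\mathbb R^m$, every minimizer $(H,M)$ satisfies*
$$
\|H-\tilde H\|_F^2+\|M-\tilde M\|_F^2\le(36\eta+\eta^2)\big(\|\tilde H\|_F^2+\|\tilde M\|_F^2\big).
$$

For $\eta\le1$ the factor is at most $37\eta$, compared with $44^2\eta$ in [2].

*Proof.* Use the normalization and notation of Section 2. The pair $(1+\eta)(\tilde H,\tilde M)$ is feasible, so $a+\operatorname{Tr}Q\le2+2\eta$. A minimizer has $\operatorname{Tr}H=\operatorname{Tr}M$, since otherwise some $(\lambda H,M/\lambda)$ would have a smaller objective. The Frobenius norm of a positive semidefinite matrix is at most its trace, so $\|H\|_F,\|M\|_F\le1+\eta$.

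By AM–GM, the right side of (1) is now at least $2-2\eta$. Average over the indices supplied by (a) and apply (b):
$$2-2\eta\le a+\tfrac89\operatorname{Tr}Q\le a+\tfrac89(2+2\eta-a).$$
Hence $a\ge2-34\eta$. The squared error is
$$\|H\|_F^2+\|M\|_F^2-2a+2\le2(1+\eta)^2-2(2-34\eta)+2=2(36\eta+\eta^2),$$
and $\|\tilde H\|_F^2+\|\tilde M\|_F^2=2$. $\blacksquare$

## References

1. A. Ahmed, A. Aghasi and P. Hand, *Blind deconvolutional phase retrieval via convex programming*, NeurIPS 2018. arXiv:1806.08091.
2. A. Ahmed, A. Aghasi and P. Hand, *Simultaneous phase retrieval and blind deconvolution via convex programming*, J. Mach. Learn. Res. 20(157) (2019), 1–28. arXiv:1904.12680.
3. A. Aghasi, A. Ahmed, P. Hand and B. Joshi, *BranchHull: convex bilinear inversion from the entrywise product of signals with known signs*. arXiv:1702.04342.
4. T. Goldstein and C. Studer, *PhaseMax: convex phase retrieval via basis pursuit*, IEEE Trans. Inform. Theory 64 (2018). arXiv:1610.07531.
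5. J. G. Wendel, *A problem in geometric probability*, Math. Scand. 11 (1962), 109–111.
6. W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963), 13–30.
7. R. Vershynin, *Introduction to the non-asymptotic analysis of random matrices*, in *Compressed Sensing: Theory and Applications*, Cambridge University Press, 2012. arXiv:1011.3027.
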